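\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label=(\roman*)}

\newtheorem{thmx}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Ha}{\mathrm{Ha}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Ximinplus}{\Xi_{\min}^{+}}
\newcommand{\units}{\CO_{F,(p),+}^\times}
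\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title[Frobenius and the geometric Serre weight conjecture]
{On Frobenius and the geometric Serre weight conjecture for Hilbert modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a totally real field and $p$ an odd prime unramified in $F$.
A conjecture of Diamond and Sasaki predicts that an irreducible mod $p$ Galois
representation which is geometrically modular of a weight $k\geq 2$ in the
minimal cone is algebraically modular of that weight. S.~Yang proved this, under
mild hypotheses, when $p$ is totally split and when $F$ is quadratic with $p$
inert. We give a short proof of both results, based on the action of Frobenius on
coherent cohomology. In the inert quadratic case we show that the cusp forms
themselves lift to characteristic zero, so that no modularity lifting theorem and
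no hypothesis on the image is needed. In the split case we remove the condition
$p\geq [F:\Q]$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The weight part of Serre's conjecture \cite{Ser87} can be read in two ways.
Given a mod $p$ Galois representation, one may ask for the weights of the
characteristic zero eigenforms that give rise to it. Or one may follow Edixhoven
\cite{Edi92} and allow all sections of automorphic line bundles in characteristic
$p$. Over $\Q$ the two questions have the same answer in weights at least two,
because cusp forms of these weights lift.

Now let $F\neq\Q$ be a totally real field in which $p$ is unramified, let
$\Sigma$ be its set of embeddings, and let
$\rho:G_F\to\GL_2(\overline{\F}_p)$ be continuous, irreducible and totally odd.
The first question becomes the conjecture of Buzzard, Diamond and Jarvis
\cite{BDJ10}, which is known under a Taylor--Wiles hypothesis
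\cite{GLS14,GK14,New14}. The second was taken up by Diamond and Sasaki
\cite{DS23,DS25}. The two resulting notions are called \emph{algebraic} and
\emph{geometric} modularity of weight $(k,l)\in\Z_{\geq2}^\Sigma\times\Z^\Sigma$;
see Definition~\ref{def:mod}. The first implies the second \cite{DS25}. The
converse is predicted by \cite[Conjecture 7.5.2]{DS23} when $k$ belongs to the
minimal cone
\[
\Ximinplus=\{k\in\Z_{\geq1}^\Sigma : pk_\tau\geq k_{\Fr^{-1}\circ\tau}
\text{ for all }\tau\in\Sigma\}.
\]
We prove the converse in two cases.

\begin{thmx}\label{thm:A}
Suppose that $p\geq5$ is totally split in $F$. When $p=5$, suppose also that
$\rho|_{G_{F(\zeta_5)}}$ does not have projective image $A_5$. Then, for all
$k\in\Z_{\geq2}^\Sigma$ and $l\in\Z^\Sigma$, geometric modularity of $\rho$ in
weight $(k,l)$ implies algebraic modularity in weight $(k,l)$.
\end{thmx}

\begin{thmx}\label{thm:B}
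Suppose that $F$ is real quadratic and that $p$ is odd and inert in $F$. Then,
for all $k\in\Ximinplus\cap\Z_{\geq2}^\Sigma$ and $l\in\Z^\Sigma$, geometric
modularity of $\rho$ in weight $(k,l)$ implies algebraic modularity in weight
$(k,l)$.
\end{thmx}

These results are due to Siqi Yang \cite{Yan25}, with the further assumption
$p\geq[F:\Q]$ in Theorem~\ref{thm:A}, and with $p\geq5$ and the condition at
$p=5$ in Theorem~\ref{thm:B}. Yang first lifts cusp forms whose weights satisfy
$p(k_\tau-2)>k_{\Fr^{-1}\circ\tau}-2$. This follows Lan and Suh \cite{LS11}, and
uses the vanishing theorem of Esnault and Viehweg \cite{EV92} and the ampleness
criterion of Deding Yang \cite{DY}. Most of the work in \cite{Yan25} concerns the
remaining weights. In the inert case they are divided into several ranges, which
are treated by weight shifting, the Buzzard--Diamond--Jarvis conjecture, the
tables of Serre weights in \cite{DDR16}, the description of Goren--Oort strata in
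\cite{TX16}, and computations in Grothendieck groups. According to
\cite[\S1.1]{KLS26}, D.~Yang and S.~Yang have also announced local-global
compatibility in the weights $2\leq k_\tau\leq p+1$ for inert primes of any
degree. We do not consider that generality.

Our approach is as follows. Let $X$ be a compactified Hilbert modular variety in
characteristic $p$, of dimension $d$. The obstruction to lifting cusp forms of
weight $k$ lies in the dual of $H^{d-1}(X,\omega^{\mathbf2-k})$. The logarithmic
cotangent bundle of $X$ is a sum of automorphic line bundles. The kernel of
Frobenius on this group is therefore controlled by groups of the same kind in
lower degree.

For split $p$ this gives a short induction, which proves vanishing whenever all
$k_\tau\geq3$. For inert $p$ and $d=2$, multiplication by partial Hasse
invariants reduces the whole minimal cone to the range $2\leq k_\tau\leq p+1$.
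In that range we combine Frobenius with partial Hasse invariants so as to return
to the original weight. The resulting operator on $H^1(X,\omega^{\mathbf2-k})$ is
injective, and it is nilpotent unless $k=(2,2)$, so the group is zero. For
$k=(2,2)$ we appeal instead to the congruence subgroup property. None of the
tools listed in the previous discussion of \cite{Yan25} enters the proof of
Theorem~\ref{thm:B}.

Two steps are taken over from \cite{Yan25}, and both are proved again here. One
is the passage from liftability to algebraic modularity, which rests on a
twisting device of \cite{DS25}. The other is the treatment of split places with
$k_\tau=2$, by comparing the effects of a partial Hasse invariant and a partial
Theta operator. That step is our only use of the Buzzard--Diamond--Jarvis
conjecture. The criterion for injectivity of Frobenius goes back to Mumford
\cite{Mum67}, and in the form we need to Hara \cite{Har98}. Induction over the
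zero loci of partial Hasse invariants was used by Emerton, Reduzzi and Xiao
\cite{ERX17} to construct Galois representations.

\subsection*{Structure of the paper}
Section~\ref{sec:HMF} collects standard facts on Hilbert modular varieties and
modular forms. Section~\ref{sec:serre} defines the two notions of modularity and
states what we need about Serre weights. The vanishing theorems and the main
results are proved in Section~\ref{sec:main}.

\subsection*{Notation}
Throughout, $d=[F:\Q]>1$ and $p$ is an odd prime unramified in $F$. Put
$\F=\overline{\F}_p$ and $W=W(\F)$. We identify an algebraic closure of $W[1/p]$
with $\C$, and so identify $\Sigma$ with the set of homomorphisms $\CO_F\to\F$.
The Frobenius automorphism $\Fr$ of $\F$ permutes $\Sigma$. We write $e_\tau$ for
the standard basis of $\Z^\Sigma$, and $\mathbf n=n\sum_\tau e_\tau$. The group
of totally positive elements of $F$ that are units at $p$ is $\units$. For
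$\mu\in\units$ and $m\in\frac12\Z^\Sigma$, put
$\mu^m=\prod_\tau\tau(\mu)^{m_\tau}$, using positive square roots. This lies in
$W^\times$ since $p$ is odd. Hecke operators are normalised as in
\cite{DS25,Yan25}, and $\Frob_v$ is a geometric Frobenius element.

\section{Geometric Hilbert modular forms}\label{sec:HMF}

\subsection{Hilbert modular varieties}\label{subsec:HMV}
We are free to shrink the level, so we take it to be a principal congruence
subgroup $U=U(N)\subset\GL_2(\widehat\CO_F)$, with $N$ prime to $p$ and
sufficiently divisible. The Hilbert modular variety $Y_U$ over $W$ is the
quotient of a PEL moduli scheme $\widetilde Y_U$ by the action of $\units$ on
polarisations. Each connected component of $Y_U$ is the quotient of a component
of $\widetilde Y_U$ by the finite group
\[
G=(\CO_{F,+}^\times\cap\det U)/(\CO_F^\times\cap U)^2 .
\]
Since $U=U(N)$, this group is killed by $2$.

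Let $\CX/W$ be a smooth projective $G$-equivariant toroidal compactification of
a component of $\widetilde Y_U$, whose boundary $D$ has simple normal crossings.
Let $X$ be its special fibre, a connected smooth projective variety of dimension
$d$. The Hodge bundle on $\CX$ is a sum of line bundles $\omega_\tau$, and we put
$\omega^\kappa=\bigotimes_\tau\omega_\tau^{\kappa_\tau}$ for $\kappa\in\Z^\Sigma$.
We use the following facts \cite{Rap78,Dim04,Lan13}.
\begin{enumerate}
\item There is a Kodaira--Spencer isomorphism
$\Omega^1_X(\log D)\cong\bigoplus_\tau\omega_\tau^2$. In particular the canonical
bundle of $X$ is $\omega^{\mathbf2}(-D)$.
\item The map $\pi:X\to X^{\min}$ to the minimal compactification contracts $D$
to finitely many points and is an isomorphism elsewhere. We have
$\pi_*\CO_X=\CO_{X^{\min}}$, and $\omega^{\mathbf1}$ is the pullback of an ample
line bundle.
\item We have $R^j\pi_*(\omega^\kappa(-D))=0$ for all $j>0$ and all $\kappa$
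\cite[\S7]{Lan16}.
\end{enumerate}

\subsection{Goren--Oort strata}\label{subsec:GO}
The partial Hasse invariant $\Ha_\tau$ is a section of
$\omega_{\Fr^{-1}\circ\tau}^p\otimes\omega_\tau^{-1}$ on $X$. Its divisor
$Z_\tau$ is smooth and disjoint from $D$, and its conormal bundle is the summand
$\omega_\tau^2$ of $\Omega^1_X|_{Z_\tau}$; see \cite{GO00} and
\cite[\S3]{ERX17}. Indeed, $\Ha_\tau$ is the restriction to $\omega_\tau$ of the
Verschiebung $\CH^1_{\mathrm{dR},\tau}\to\omega_{\Fr^{-1}\circ\tau}^p$. This map
is surjective and horizontal, so the derivative of $\Ha_\tau$ along $Z_\tau$ is
the $\tau$-component of the Kodaira--Spencer map.

Comparing $\omega_\tau^2$ with $\CO_X(-Z_\tau)$ on $Z_\tau$, we find that
\begin{equation}\label{eq:trivial}
\omega_\tau\otimes\omega_{\Fr^{-1}\circ\tau}^p\ \text{ is trivial on } Z_\tau .
\end{equation}
It also follows that, for $T\subseteq\Sigma$, the scheme
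$Z_T=\bigcap_{\tau\in T}Z_\tau$ is smooth of pure dimension $d-|T|$, with
\begin{equation}\label{eq:cotangent}
\Omega^1_{Z_T}(\log D)\cong\bigoplus_{\tau\notin T}\omega_\tau^2|_{Z_T}.
\end{equation}
Here $Z_\varnothing=X$, and $D$ is to be omitted when $T\neq\varnothing$.

We may regard the $Z_\tau$ as Cartier divisors on $X^{\min}$. Their sum $Z$ is
ample there, because $\CO_X(Z)\cong(\omega^{\mathbf1})^{p-1}$.

\begin{lemma}\label{lem:serre}
Let $A$ be an integral combination of the $Z_\tau$ which is ample on $\pi(Z_T)$,
and let $\kappa\in\Z^\Sigma$. Then $H^i(Z_T,\omega^\kappa(-mA))=0$ for $i<d-|T|$
and all large $m$.
\end{lemma}

\begin{proof}
If $T\neq\varnothing$, then $Z_T\cong\pi(Z_T)$, and we apply Serre duality and
Serre vanishing. If $T=\varnothing$, then by \S\ref{subsec:HMV}(i) and (iii) the
group is dual to
$H^{d-i}(X^{\min},\pi_*(\omega^{\mathbf2-\kappa}(-D))\otimes\CO(mA))$, and Serre
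vanishing applies again.
\end{proof}

\subsection{Hilbert modular forms}\label{subsec:forms}
Let $S_{k,l}(U;\F)\subset M_{k,l}(U;\F)$ be the spaces of mod $p$ cusp forms and
modular forms of weight $(k,l)$, as in \cite{DS23,DS25}. They carry Hecke
operators $T_v$ and $S_v$ for $v\nmid pN$. The line bundle of weight $(k,l)$
pulls back to $\omega^k$ on each component of $\widetilde Y_{U,\F}$, and its
sections extend to $X$ by the Koecher principle. Multiplication by $\Ha_\tau$ is
injective, preserves $l$, and commutes with the Hecke operators.

If $\Fr\circ\tau=\tau$, there is also a Hecke-equivariant map
\[
\Theta_\tau:M_{k,l}(U;\F)\longrightarrow M_{k+(p+1)e_\tau,\,l-e_\tau}(U;\F).
\]
By \cite[Theorem 8.2.2]{DS23}, if $p\nmid k_\tau$ and $\Ha_\tau$ divides
$\Theta_\tau f$, then $\Ha_\tau$ divides $f$.

In characteristic zero the weight $(k,l)$ makes sense only under a parity
condition. Diamond and Sasaki \cite{DS25} avoid this by multiplying the natural
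action of $\mu\in\units$ on $\omega^k$ by $\mu^{-k/2}$. With this action,
$\omega^k$ descends to $Y_U$ over $W$ for every $k$. For $R=W$ or $\F$, the
resulting Hecke module of cusp forms is
\begin{equation}\label{eq:Sk}
S_k(U;R)=\bigoplus_{\CX}H^0(\CX_R,\omega^k(-D))^G,
\end{equation}
with one $\CX$ for each component of $Y_U$.

\subsection{Quaternionic forms and twisting}\label{subsec:quat}
Let $k\in\Z_{\geq2}^\Sigma$. For $m\in\Z^\Sigma$, let $V_{k,m}$ be the
representation $\bigotimes_\tau{\det}^{m_\tau}\Sym^{k_\tau-2}\F^2$ of
$\GL_2(\CO_F/p)$, where the group acts on each factor through $\tau$.

Let $B$ be a quaternion algebra over $F$ which is split above $p$ and at no more
than one infinite place. Its Shimura variety is a finite set or a compact curve.
We write $M^B(U,Q)$ for its cohomology, in degree $0$ or $1$ respectively, with
coefficients in an $\CO_{B,(p),+}^\times$-module $Q$. The subscript $+$ indicates
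totally positive reduced norm. Put
\[
M^B_{k,l}(U;\F)=M^B(U,V_{k,l+\mathbf1}),\qquad
M^B_k(U;R)=M^B\Big(U,\bigotimes_\tau{\det}^{1-k_\tau/2}\Sym^{k_\tau-2}R^2\Big).
\]
The $W$-module $M^B_k(U;W)$ is finitely generated, and $M^B_k(U;W)/p$ embeds in
$M^B_k(U;\F)$.

Whatever the parity of $d$, we may choose $B$ to be split at every finite place.
For such $B$ we use two facts from \cite[\S\S2--4]{DS25}, which are also recalled
in \cite[\S\S2.5--2.6]{Yan25}.
\begin{enumerate}
\item (Twisting.) There is a continuous $\F^\times$-valued character $\xi$ of the
prime-to-$p$ finite ideles with $\xi(\mu)=\mu^{l+k/2}$ for $\mu\in\units$. For
small enough $U$, multiplication by $\xi\circ\det$ gives isomorphisms
\[
S_k(U;\F)\xrightarrow{\sim}S_{k,l}(U;\F),\qquad
M^B_k(U;\F)\xrightarrow{\sim}M^B_{k,l}(U;\F).
\]
Both multiply the eigenvalues of $T_v$ and $S_v$ by $\xi(\varpi_v)$ and
$\xi(\varpi_v)^2$ respectively, where $\varpi_v$ is a uniformiser.
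\item (Jacquet--Langlands.) Every system of Hecke eigenvalues in
$S_k(U;W)\otimes_W\C$ occurs in $M^B_k(U;W)\otimes_W\C$.
\end{enumerate}

\section{Weight part of Serre's conjecture}\label{sec:serre}

\subsection{The two notions of modularity}
From now on $\rho:G_F\to\GL_2(\F)$ is continuous, irreducible and totally odd. We
say that $\rho$ \emph{occurs} in a Hecke module over $\F$ if there is a non-zero
vector on which
\[
T_v=\operatorname{tr}\rho(\Frob_v),\qquad
\mathrm{Nm}_{F/\Q}(v)S_v=\det\rho(\Frob_v)
\]
for all but finitely many $v$.

\begin{definition}\label{def:mod}
Let $(k,l)\in\Z_{\geq2}^\Sigma\times\Z^\Sigma$. We call $\rho$
\emph{geometrically modular of weight $(k,l)$} if it occurs in $M_{k,l}(U;\F)$
for some level $U$ prime to $p$. We call it \emph{algebraically modular of weight
$(k,l)$} if it occurs in $M^B_{k,l}(U;\F)$ for some $B$ and some level $U$ prime
to $p$.
\end{definition}

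Since $\rho$ is irreducible, the first notion is unchanged if $M_{k,l}$ is
replaced by $S_{k,l}$ \cite[Proposition 5.2.3]{DS25}. In the language of
\cite{BDJ10}, normalised as in \cite[\S3.1]{Yan25}, the second notion says that
$\rho$ is \emph{modular of weight $V_{k,-k-l}$}.

\subsection{The Buzzard--Diamond--Jarvis conjecture}
This subsection is needed only for Theorem~\ref{thm:A}, and only when some
$k_\tau$ equals $2$. Let $p\geq5$ be totally split, so that each $\tau$
corresponds to a place above $p$. Write $I_\tau$ for its inertia group, and
$\varepsilon$, $\varepsilon_2$ for fundamental characters of levels one and two.
Buzzard, Diamond and Jarvis attach to the restriction of $\rho$ at this place a
set $W_\tau(\rho)$ of irreducible representations of $\GL_2(\F_p)$.

\begin{theorem}\label{thm:BDJ}
Suppose that $\rho$ is algebraically modular of some weight. Let
$V=\bigotimes_\tau V_\tau$ be a tensor product of finite-dimensional
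representations of $\GL_2(\F_p)$ over $\F$.
\begin{enumerate}
\item If $\rho$ is modular of weight $V$, then each $V_\tau$ has a
Jordan--H\"older factor in $W_\tau(\rho)$.
\item The converse holds if $\rho|_{G_{F(\zeta_p)}}$ is irreducible and, for
$p=5$, does not have projective image $A_5$.
\item Suppose that ${\det}^m\Sym^{p-1}\in W_\tau(\rho)$. Then
$(\rho|_{I_\tau})^{\mathrm{ss}}$ is a twist of $\varepsilon\oplus1$ or of
$\varepsilon_2\oplus\varepsilon_2^p$. If $W_\tau(\rho)$ has any other element,
then it contains ${\det}^m$.
\end{enumerate}
\end{theorem}

Parts (i) and (ii) are the results of \cite{GLS14,GK14,New14}, together with the
fact that $\rho$ is modular of weight $V$ exactly when it is so for some
Jordan--H\"older factor of $V$. Part (iii) is local, and is read off from the
list of the sets $W_\tau(\rho)$ in the proof of \cite[Theorem 3.17]{BDJ10}.

\section{Algebraic and geometric modularity}\label{sec:main}

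\subsection{Cohomology vanishing and Frobenius}
We begin with the reduction to a vanishing statement, as in
\cite[\S4.1]{Yan25}.

\begin{proposition}\label{prop:lift}
Let $k\in\Z_{\geq2}^\Sigma$, and suppose that $H^{d-1}(X,\omega^{\mathbf2-k})=0$
for every $X$ as in \S\ref{subsec:HMV}. Then $S_k(U;W)\to S_k(U;\F)$ is
surjective. Moreover, for every $l$, geometric modularity of weight $(k,l)$
implies algebraic modularity of weight $(k,l)$.
\end{proposition}

\begin{proof}
By Serre duality $H^1(X,\omega^k(-D))=0$, so $H^1(\CX,\omega^k(-D))=0$ by
Nakayama's lemma. Hence every section of $\omega^k(-D)$ on $X$ lifts to $\CX$.
The order of $G$ is invertible in $W$, so averaging in \eqref{eq:Sk} gives the
first assertion.

Suppose that $\rho$ occurs in $S_{k,l}(U;\F)$, with $U$ small. By
\S\ref{subsec:quat}(i), the twist of its eigensystem by $\xi^{-1}$ occurs in
$S_k(U;\F)$. Let $\frakm$ be the corresponding maximal ideal of $W[T_v,S_v]_v$.
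Then $S_k(U;W)_\frakm$ is non-zero, and it is finite and free over $W$. So
$\frakm$ contains the kernel of an eigensystem in $S_k(U;W)\otimes_W\C$. By
\S\ref{subsec:quat}(ii) we get $M^B_k(U;W)_\frakm\neq0$, and therefore
$M^B_k(U;\F)[\frakm]\neq0$. Twisting back by $\xi$ shows that $\rho$ occurs in
$M^B_{k,l}(U;\F)$.
\end{proof}

Both of our vanishing theorems come from the next lemma (compare
\cite[\S3]{Har98}).

\begin{lemma}\label{lem:frob}
Let $P$ be a smooth scheme over $\F$ and $\Delta$ a simple normal crossings
divisor on it. Let $E$ be an effective divisor supported on $\Delta$, with
multiplicities less than $p$. Let $L$ be a line bundle, and put $L'=L^p(E)$.
Suppose that
\[
H^{i-j}(P,\Omega_P^j(\log\Delta)\otimes L')=0
\quad\text{and}\quad
H^{i-j-1}(P,\Omega_P^j(\log\Delta)\otimes L)=0
\]
for all $j\geq1$. Then $x\mapsto x^p$ induces an injection
$H^i(P,L)\to H^i(P,L')$.
\end{lemma}

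\begin{proof}
Let $\phi$ be the absolute Frobenius of $P$, and consider the complex of
$\CO_P$-modules $K=\phi_*(\Omega_P^\bullet(\log\Delta)(E))\otimes L$. We have
\[
K^j=\phi_*(\Omega_P^j(\log\Delta)\otimes L'),\qquad
\CH^j(K)\cong\Omega_P^j(\log\Delta)\otimes L .
\]
The first is the projection formula. The second is the Cartier isomorphism
\cite[Theorem 7.2]{Kat70}, since allowing poles of order less than $p$ does not
change the cohomology sheaves \cite[Lemma 3.3]{Har98}. The map in question is the
composite
\[
H^i(P,\CH^0(K))\longrightarrow\mathbb H^i(P,K)\longrightarrow H^i(P,K^0).
\]
By the two hypercohomology spectral sequences, the kernel of the first map is
built from subquotients of $H^{i-j-1}(P,\CH^j(K))$, and that of the second from
subquotients of $H^{i-j}(P,K^j)$, with $j\geq1$. These groups vanish by
assumption.
\end{proof}

We use $E\neq0$ only when $i=1$. The sole hypothesis is then
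$H^0(P,\Omega^1_P(\log\Delta)\otimes L')=0$. The proof needs only
$\CH^0(K)=L$, which says that a $p$-th power with poles of order less than $p$ is
regular.

\subsection{Split case}
Let $p$ be totally split. Then $\CO_X(Z_\tau)\cong\omega_\tau^{p-1}$, and this
bundle is torsion on $Z_\tau$ by \eqref{eq:trivial}. An effective divisor which
is numerically trivial on itself is nef, so each $Z_\tau$ is nef on $X^{\min}$.

\begin{theorem}\label{thm:split}
For $T\subseteq\Sigma$ and $\kappa\in\Z^\Sigma$, let $n_T(\kappa)$ be the number
of $\tau\notin T$ with $\kappa_\tau<0$. Then $H^i(Z_T,\omega^\kappa)=0$ for
$i<n_T(\kappa)$.
\end{theorem}

\begin{proof}
Put $r=d-|T|$. We use induction on $i+r$, for all $\kappa$ at once. There is
nothing to prove if $i<0$.

Suppose that $\kappa_\tau\geq0$ for some $\tau\notin T$. Then
$n_{T\cup\{\tau\}}(\kappa)=n_T(\kappa)$, so
$H^i(Z_{T\cup\{\tau\}},\omega^\kappa)=0$ by induction. Hence the map
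\[
\Ha_\tau:H^i(Z_T,\omega^{\kappa-(p-1)e_\tau})\longrightarrow H^i(Z_T,\omega^\kappa)
\]
is surjective. By repeating this step, we reduce to the case where
$\kappa_\tau<0$ for all $\tau\notin T$, and $i<r$.

Let $q\geq1$ be a power of $p$, and let $j\geq1$. By \eqref{eq:cotangent}, the
bundle $\Omega^j_{Z_T}(\log D)\otimes\omega^{q\kappa}$ is a sum of line bundles
$\omega^{\kappa'}$, where $\kappa'$ differs from $q\kappa$ in $j$ coordinates.
Thus $n_T(\kappa')\geq r-j>i-j$. By induction, this bundle has no cohomology in
degrees at most $i-j$. Lemma~\ref{lem:frob}, with $E=0$, now gives injections
\[
H^i(Z_T,\omega^\kappa)\hookrightarrow H^i(Z_T,\omega^{p\kappa})
\hookrightarrow H^i(Z_T,\omega^{p^2\kappa})\hookrightarrow\cdots.
\]
We have $\omega^{q\kappa}\cong\omega^\kappa(-\frac{q-1}{p-1}A)$, where
$A=-\sum_\tau\kappa_\tau Z_\tau$. On $\pi(Z_T)$, the divisor $A$ is numerically
equivalent to $Z+\sum_{\tau\notin T}(-\kappa_\tau-1)Z_\tau$. This is the sum of
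an ample and a nef divisor, so it is ample. By Lemma~\ref{lem:serre}, the groups
in the chain are eventually zero.
\end{proof}

The treatment of $k_\tau=2$ in the next proof is a shortened form of the argument
in \cite[\S4.3]{Yan25}.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
If all $k_\tau\geq3$, then $n_\varnothing(\mathbf2-k)=d$. The result then follows
from Theorem~\ref{thm:split} and Proposition~\ref{prop:lift}, for every odd $p$
and with no condition on the image of $\rho$.

Suppose therefore that $S=\{\tau:k_\tau=2\}$ is non-empty. Let $f$ be an
eigenform of weight $(k,l)$ giving rise to $\rho$. Put $m=-k-l$ and
$V_\tau={\det}^{m_\tau}\Sym^{k_\tau-2}$. We check the hypotheses of
Theorem~\ref{thm:BDJ}(ii) for $V_{k,m}=\bigotimes_\tau V_\tau$.

The case already proved applies to $f\prod_{\tau\in S}\Ha_\tau$. As
${\det}^{p-1}$ is trivial, Theorem~\ref{thm:BDJ}(i) shows that $W_\tau(\rho)$
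contains a Jordan--H\"older factor of $V_\tau$ for $\tau\notin S$, and contains
${\det}^{m_\tau}\Sym^{p-1}$ for $\tau\in S$.

Fix $\tau\in S$, and put $g=f\prod_{\tau'\in S\setminus\{\tau\}}\Ha_{\tau'}$. If
$\Theta_\tau g$ were zero, then $\Ha_\tau$ would divide $g$, by
\S\ref{subsec:forms}. The quotient would have weight $3-p<0$ at $\tau$, contrary
to Theorem~\ref{thm:split} with $i=0$. So $\Theta_\tau g\neq0$, and the case
already proved applies to this form too. Hence $W_\tau(\rho)$ contains a
Jordan--H\"older factor of a twist of $\Sym^{p+1}$. The monomials
$x^{p+1},x^py,xy^p,y^{p+1}$ span a subrepresentation of $\Sym^{p+1}$ of dimension
$4$ and codimension $p-2$. Our factor therefore has dimension less than $p$, and
differs from ${\det}^{m_\tau}\Sym^{p-1}$. Theorem~\ref{thm:BDJ}(iii) gives
$V_\tau={\det}^{m_\tau}\in W_\tau(\rho)$.

It remains to see that $\rho|_{G_{F(\zeta_p)}}$ is irreducible. If it is not,
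then $\rho$ is induced from the quadratic subextension of the cyclic extension
$F(\zeta_p)/F$. That subextension is ramified at every place above $p$. So if
$\tau\in S$ and $\gamma\in I_\tau$ lifts a generator of tame inertia, then
$\rho(\gamma)$ has trace zero, and the ratio of its eigenvalues is $-1$. By
Theorem~\ref{thm:BDJ}(iii), this ratio has order $p-1$ or $p+1$. This is
impossible for $p\geq5$.
\end{proof}

\subsection{Inert quadratic case}
Let $d=2$ and let $p$ be inert. We index the two embeddings by $0$ and $1$, so
that $\Ha_0$ has weight $(-1,p)$ and $\Ha_1$ has weight $(p,-1)$.

\begin{theorem}\label{thm:inert}
Let $b=(b_0,b_1)\in\Z_{\geq0}^2$ satisfy
\begin{equation}\label{eq:range}
pb_0-b_1>-2p\quad\text{and}\quad pb_1-b_0>-2p .
\end{equation}
Then $H^1(X,\omega^{-b})=0$.
\end{theorem}

On a component of the curve $Z_0$ we have $\deg\omega_0=-p\deg\omega_1$ by
\eqref{eq:trivial}, and $\deg\omega_0+\deg\omega_1>0$ by ampleness. Thus
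$\deg\omega_1<0$. Arguing in the same way on $Z_1$, we see that
\begin{equation}\label{eq:sign}
\deg\omega^\kappa\text{ has the sign of }p\kappa_i-\kappa_{1-i}
\text{ on every component of }Z_i .
\end{equation}
In particular $Z_i$ has negative degree on its own components. Since $Z_0+Z_1$ is
ample on $X^{\min}$, neither $Z_i$ is empty. The following lemma is an instance
of the argument of \cite{AG04,DK17}.

\begin{lemma}\label{lem:sections}
Suppose that $\max(\kappa_0,\kappa_1)\leq2$ and $\min(\kappa_0,\kappa_1)\leq0$.
If $s$ is a non-zero section of $\omega^\kappa$ on $X$, then $\kappa=\mathbf0$
and $s$ is constant.
\end{lemma}

\begin{proof}
Write $s=\Ha_0^{n_0}\Ha_1^{n_1}s'$, with $s'$ divisible by neither $\Ha_i$. By
\eqref{eq:sign}, the weight $\kappa'$ of $s'$ satisfies
$p\kappa'_0\geq\kappa'_1$ and $p\kappa'_1\geq\kappa'_0$. So either
$\kappa'=\mathbf0$ or both of its entries are positive. We also have
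\[
\kappa'_0+\kappa'_1+(n_0+n_1)(p-1)=\kappa_0+\kappa_1\leq2 .
\]
As $p\geq3$, the weight $\kappa$ must be $(0,0)$, $(1,1)$, $(-1,p)$ or $(p,-1)$.
The hypotheses exclude all but the first.
\end{proof}

\subsubsection{Small weights}
Let $0\leq b_0,b_1\leq p-1$, and put $b^*=(b_1,b_0)$. There is a homomorphism of
sheaves of abelian groups
\[
\Phi_b:\omega^{-b}\longrightarrow\omega^{-b^*},\qquad
x\longmapsto\Ha_0^{b_1}\Ha_1^{b_0}x^p .
\]

\begin{lemma}\label{lem:inj}
The map $\Phi_b:H^1(X,\omega^{-b})\to H^1(X,\omega^{-b^*})$ is injective.
\end{lemma}

\begin{proof}
Let $E=b_1Z_0+b_0Z_1$, with support $\Delta$. Then
$\omega^{-pb}(E)\cong\omega^{-b^*}$, and $\Phi_b$ is the map of
Lemma~\ref{lem:frob}. We must show that every global section $\eta$ of
$\Omega^1_X(\log\Delta)\otimes\omega^{-b^*}$ is zero.

If $Z_0\subseteq\Delta$, then $b_1\geq1$, so $b_0-pb_1<0$. The residue of $\eta$
along $Z_0$ is a section of $\omega^{-b^*}|_{Z_0}$, and it vanishes by
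\eqref{eq:sign}. The same holds for $Z_1$. Hence $\eta$ is a section of
\[
\Omega^1_X\otimes\omega^{-b^*}\ \subset\ \Omega^1_X(\log D)\otimes\omega^{-b^*}
\cong\omega^{(2-b_1,\,-b_0)}\oplus\omega^{(-b_1,\,2-b_0)} .
\]
Each cusp is resolved by a cycle of curves, so $D$ has a double point. The
inclusion above is zero on the fibre at such a point, and so both components of
$\eta$ vanish there. By Lemma~\ref{lem:sections}, they vanish identically.
\end{proof}

\begin{proposition}\label{prop:small}
If $0\leq b_0,b_1\leq p-1$ and $b\neq\mathbf0$, then $H^1(X,\omega^{-b})=0$.
\end{proposition}

\begin{proof}
The endomorphism $\Psi=\Phi_{b^*}\circ\Phi_b$ of $\omega^{-b}$ is given by
\[
\Psi(x)=\Ha_0^{b_0+pb_1}\Ha_1^{b_1+pb_0}x^{p^2}.
\]
Both partial Hasse invariants appear with positive exponent, so $\Psi^m$ takes
values in the subsheaf $\omega^{-b}(-mZ)$. By Lemma~\ref{lem:serre}, the map
$\Psi^m$ is zero on $H^1(X,\omega^{-b})$ for large $m$. By Lemma~\ref{lem:inj} it
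is also injective.
\end{proof}

For $b=\mathbf0$ we use the classical argument by which Hilbert modular surfaces
are shown to be simply connected (compare \cite[Chapter IV]{vdG88}).

\begin{proposition}\label{prop:zero}
We have $H^1(X,\CO_X)=0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:inj}, Frobenius is injective on this finite-dimensional space.
The space is therefore spanned by its Frobenius invariants, which form the group
$\mathrm{Hom}(\pi_1(X),\Z/p)$ by Artin--Schreier theory. Specialisation of
fundamental groups is surjective \cite[Expos\'e X, \S2]{SGA1}. So it suffices to
show that every homomorphism $\chi:\pi_1(\CX(\C))\to\Z/p$ is trivial.

The complement of $D$ in $\CX(\C)$ is $\Gamma\backslash\mathfrak H^2$, where
$\mathfrak H$ is the upper half-plane and $\Gamma$ is the principal congruence
subgroup of level $N$ in $\SL(\CO_F\oplus\mathfrak c)$ for some ideal
$\mathfrak c$. Thus $\Gamma$ surjects onto $\pi_1(\CX(\C))$. Its unipotent
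elements map to $1$, because the group of translations at a cusp is generated by
loops around components of $D$.

By Serre's theorem \cite{Ser70}, every subgroup of finite index in $\Gamma$ is a
congruence subgroup. So $\chi$ extends continuously to the congruence completion
of $\Gamma$. By strong approximation this completion is $\prod_v\Gamma_v$, where
$\Gamma_v$ is the kernel of $\SL_2(\CO_{F,v})\to\SL_2(\CO_{F,v}/N)$. By strong
approximation and continuity, $\chi$ kills all $\SL_2(\CO_{F,v})$-conjugates of
$\smat1x01$ for $x\in N\CO_{F,v}$.

These conjugates generate $\Gamma_v$. This is clear if $v\nmid N$. If $v\mid N$,
each element of $\Gamma_v$ is a product of a lower unipotent, a diagonal and an
upper unipotent element of $\Gamma_v$. The conjugate $\smat{1-x}{x}{-x}{1+x}$ has
diagonal factor $\mathrm{diag}(1-x,(1-x)^{-1})$, so all diagonal elements of
$\Gamma_v$ are obtained. Hence $\chi$ is trivial.
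\end{proof}

\subsubsection{Big weights}
The remaining weights reduce to the small ones.

\begin{proof}[Proof of Theorem~\ref{thm:inert}]
We use induction on $b_0+b_1$. By Propositions~\ref{prop:small}
and~\ref{prop:zero} and by symmetry, we may assume that $b_1\geq p$ and
$b_1\geq b_0$. Put $b'=(b_0+1,b_1-p)\in\Z_{\geq0}^2$. Then
\begin{align*}
pb'_0-b'_1&=pb_0-b_1+2p>0,\\
pb'_1-b'_0&\geq(p-1)b_1-p^2-1\geq-p-1>-2p .
\end{align*}
So $b'$ satisfies \eqref{eq:range}, and $H^1(X,\omega^{-b'})=0$ by induction. The
first inequality and \eqref{eq:sign} give $H^0(Z_0,\omega^{-b'})=0$. The result
now follows from the exact sequence
\begin{equation}\label{eq:hasse}
0\longrightarrow\omega^{-b}\xrightarrow{\ \Ha_0\ }\omega^{-b'}
\longrightarrow\omega^{-b'}|_{Z_0}\longrightarrow0
\end{equation}
on taking cohomology.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Put $b=k-\mathbf2$. Since $k\in\Ximinplus$, we have
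\[
pb_i-b_{1-i}=(pk_i-k_{1-i})-2p+2>-2p\qquad(i=0,1).
\]
Now apply Theorem~\ref{thm:inert} and Proposition~\ref{prop:lift}.
\end{proof}

\begin{remark}
The range \eqref{eq:range} is exact. Suppose that $b\in\Z_{\geq0}^2$ and
$pb_0-b_1\leq-2p$, and define $b'$ as above. The components of $Z_0$ are rational
curves, since their canonical bundle $\omega_1^2$ has negative degree. The bundle
$\omega^{-b'}$ has non-negative degree on them, so $H^0(Z_0,\omega^{-b'})\neq0$.
But $H^0(X,\omega^{-b'})=0$ by Lemma~\ref{lem:sections}. Hence
$H^1(X,\omega^{-b})\neq0$ by \eqref{eq:hasse}.
\end{remark}

\end{document}
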